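# Screening and Tracy–Widom edges in the ground state of the $SU(m|n)$ Calogero–Sutherland model confined in a harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the law of the particle positions in the ground state of the trapped $SU(m|n)$ Calogero–Sutherland model, for every coupling $\lambda>0$. The $r$ most populated fermionic flavors are shown to screen the other particles. When the populations differ macroscopically, these particles are distributed as in the ground state of a smaller model with coupling $\lambda/(1+r\lambda)$. The error in total variation is exponentially small after blurring at the interparticle spacing. Dilute bosons have $\mathrm{Sine}_\beta$ statistics with $\beta=2\lambda/(1+m\lambda)$. For distinct fillings, the $m+1$ nested edges of the cloud converge to independent $\mathrm{Airy}_\beta$ processes, with this value of $\beta$ for the bosons and $\beta=2(1+k\lambda)/(1+(k-1)\lambda)$ for the $k$th fermionic flavor.

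---

The ground states of the one-component Calogero–Sutherland models [1,2] are understood in great detail, because their squares are random matrix densities. In a harmonic well one obtains the Gaussian $\beta$-ensemble, with $\mathrm{Sine}_\beta$ statistics in the bulk [3] and $\mathrm{Airy}_\beta$ statistics at the edge [4]. Much less is known with internal degrees of freedom. Vacek, Okiji and Kawakami found the ground state for multi-component fermions [5]. Piguet, Wang and Gruber extended this wavefunction to $SU(m|n)$ mixtures, proved that it is an eigenstate, and gave evidence that it is the lowest one [6].

A full eigenbasis was then obtained by Baker and Forrester [7]. Following conjectures in [8], they also found eigenfunctions in which the bosons enter through a one-component polynomial with $1/\lambda$ replaced by $1/\lambda+m$. This shift of the coupling is therefore not new. Related factorizations occur for Macdonald polynomials with prescribed symmetry [9] and in the coset approach to Selberg integrals [10]. They also occur in the hydrodynamics of the spin-1/2 model, which gives its density profiles in a trap [11]. For $m=1$ and $\lambda=1$ the correlations are Pfaffian, both on the circle [12] and with a Gaussian weight [13].

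These works concern eigenfunctions, integrals, macroscopic densities or special couplings. Here we show that the shifted couplings govern the joint law of the particles down to microscopic distances, for all $m$, $n$ and $\lambda$. We know of no earlier limit theorem for the local statistics of the inner species at general $\lambda$.

The hamiltonian for $Q$ particles is
$$
H=-\frac12\sum_{a}\frac{\partial^2}{\partial q_a^2}+\frac{\omega^2}{2}\sum_a q_a^2+\sum_{a<b}\frac{\lambda(\lambda-Y_{ab})}{(q_a-q_b)^2},\tag{1}
$$
where $Y_{ab}$ exchanges positions. We fix $\lambda>0$ and $m$, and choose units in which $\omega=1/2$. There are $M_k$ fermions of flavor $k$, at positions $x^{(k)}$, with $M_1\ge\dots\ge M_m\ge1$. There are $N$ bosons, at positions $y$. Writing $\Delta$ for the Vandermonde product, the wavefunction of [6] is, up to a spin phase,
$$
\Psi=\prod_{k=1}^m\Delta(x^{(k)})\;|\Delta(q)|^{\lambda}\,e^{-|q|^2/4}.\tag{2}
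$$

We recall why this is the ground state. Let
$$
T_a=\partial_a+\lambda\sum_{b\ne a}\frac{1-Y_{ab}}{q_a-q_b}\tag{3}
$$
be the Dunkl operators [14]. On functions $|\Delta(q)|^\lambda e^{-|q|^2/4}f$ with $f$ polynomial, which are dense, $H$ acts on $f$ as $\frac12\sum_a(q_a\partial_a-T_a^2)$ plus a constant. The energy thus increases with the degree of $f$. The unique polynomial of least degree that is antisymmetric in each fermionic flavor is $\prod_k\Delta(x^{(k)})$.

Let $\mu$ be the probability measure proportional to $|\Psi|^2$. For $0\le r\le m$ put
$$
v_r=1+r\lambda,\qquad \lambda_r=\lambda/v_r,\qquad L_r=M_{r+1}+\dots+M_m+N.\tag{4}
$$
Let $z=z^{(r)}$ be the $L_r$ coordinates that remain when the first $r$ flavors are deleted, and define the probability measure
$$
d\mu_r\propto\prod_{r<k\le m}\Delta(x^{(k)})^2\;|\Delta(z)|^{2\lambda_r}\,e^{-|z|^2/2v_r}\,dz.\tag{5}
$$
Up to a change of scale, this is the ground state of the $SU(m-r|n)$ model with coupling $\lambda_r$. In particular $\mu_0=\mu$, and $\mu_m$ is a Gaussian $\beta$-ensemble. We count the bosons as species $m+1$ and set, for $1\le k\le m$,
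$$
\begin{aligned}
\beta_k&=2v_k/v_{k-1},& K_k&=M_k+\lambda_kL_k,& R_k^2&=4v_kK_k,\\
\beta_{m+1}&=2\lambda/v_m,& K_{m+1}&=N,& R_{m+1}^2&=4\lambda N.
\end{aligned}\tag{6}
$$
In degree bounds we use the convention $M_{m+1}=1$. We shall prove three statements.

**(A)** *Let $1\le r\le m$, $D=2(M_r-M_{r+1})+2$ and $\tau=D/(11R_r)$. Let $z$ be the remaining coordinates under $\mu$, and let $z'$ have law $\mu_r$. Let $\xi$ be independent of both, with independent components whose common density has Fourier transform supported in $[-\tau,\tau]$. Then*
$$
d_{TV}(z+\xi,\;z'+\xi)\le\delta:=(1+e^{-D})^{L_r}-1.\tag{7}
$$
*Moreover, for each integer $p\ge1$ one can couple $z$ and $z'$ so that*
$$
\mathbb P\Big(\max_\alpha|z_\alpha-z'_\alpha|>12p/\tau\Big)\le\delta+6L_r\,6^{-p}.\tag{8}
$$

**(B)** *Let $N\to\infty$. If $M_m/(N^{2/3}\log N)\to\infty$, the points $2N^{2/3}(y_\alpha/R_{m+1}-1)$ converge to $\mathrm{Airy}_{\beta_{m+1}}$. If $M_m/N\to\infty$ and $|u|<1$ is fixed, the points $2\sqrt{N(1-u^2)/\lambda}\,(y_\alpha-uR_{m+1})$ converge to $\mathrm{Sine}_{\beta_{m+1}}$.*

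**(C)** *Let $Q\to\infty$, with the ratios $M_k/Q$ tending to distinct positive limits and $N/Q$ tending to a positive limit. Rescale each position $x$ of species $k$ to $2K_k^{2/3}(x/R_k-1)$. The resulting $m+1$ point processes converge jointly to independent $\mathrm{Airy}_{\beta_k}$ processes. The same holds for $N=0$, with species $m+1$ omitted.*

Convergence to $\mathrm{Airy}_\beta$ includes convergence of the ordered top points. The rightmost particle of each species therefore follows the Tracy–Widom law of index $\beta_k$.

When $M_r-M_{r+1}$ is of order $Q$, the error $\delta$ is exponentially small, and $1/\tau$ has the order $Q^{-1/2}$ of the interparticle spacing. For example, take $m=1$ and $\lambda=1$. Two bosons then repel with the bare exponent $2$, yet the bosonic edge, which lies inside the fermionic cloud, has the statistics of the orthogonal ensemble $\beta=1$.

We first derive an exact identity that removes one flavor. It is a moment version of the factorizations in [7,9], in the range and generality needed here. For the weight $w=|\Delta(q)|^{2\lambda}e^{-|q|^2/2v}$ and a polynomial $f$, integration by parts gives
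$$
\frac1v\int q_af\,w=\int\Big(\partial_af+2\lambda\sum_{b\neq a}\frac{f}{q_a-q_b}\Big)w=\int (T_af)\,w.\tag{9}
$$
All terms converge absolutely since $\lambda>0$. The second equality follows from the symmetry of $w$.

Let $p_j$ denote the power sums. We call a polynomial $G(P_1,P_2,\dots)$ of weight $W$ if it has degree $W$ when $P_j$ is given degree $j$. Let $\Gamma[G]$ be its average, with $P_j=p_j$, in the Gaussian ensemble of $K$ particles with density proportional to $|\Delta(x)|^{2\theta}e^{-|x|^2/2v}$. Eq. (9) gives the usual loop equations
$$
\Gamma[P_{j+1}G]=v\,\Gamma\Big[\Big(\theta\!\!\sum_{a+b=j-1}\!\!P_aP_b+(1-\theta)jP_{j-1}\Big)G+\sum_{l\ge1}lP_{j+l-1}\frac{\partial G}{\partial P_l}\Big],\tag{10}
$$
for $j\ge0$, with $P_0=K$. Together with $\Gamma[1]=1$, they determine $\Gamma[G]$ as a polynomial in $K$. This defines $\Gamma$ for all real $K$, and Eq. (10) remains valid.

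Now split $q=(x,z)$ into $M$ and $L$ variables, and let $\langle\cdot\rangle$ be the normalized average with weight $\Delta(x)^2w$. Put
$$
\theta=1+\lambda,\qquad\kappa=\lambda/\theta,\qquad P_j=p_j(x)+\kappa\,p_j(z),\qquad K=M+\kappa L.
$$
For a polynomial $F(z)$, let $\deg F$ denote its largest degree *in a single variable*. We claim that
$$
\langle G(P)F(z)\rangle=\Gamma[G]\,\langle F\rangle'\qquad\text{if }\ \operatorname{wt}G+\deg F\le 2M+1,\tag{11}
$$
where $\langle\cdot\rangle'$ is the average with weight $|\Delta(z)|^{2\kappa}e^{-|z|^2/2\theta v}$.

The proof rests on a sum rule that will be established afterwards. Let $f$ be a polynomial of degree at most $2M$ in $z_\alpha$, whose coefficients are polynomials in $q$ symmetric in $z_\alpha,x_1,\dots,x_M$. Let $f'$ be its derivative in $z_\alpha$ with the coefficients held fixed. Then
$$
\Big\langle 2f\sum_{i=1}^M\frac1{z_\alpha-x_i}\Big\rangle=\langle f'\rangle.\tag{12}
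$$

Since $P_l=p_l(q)-p_l(z)/\theta$, the sum rule applies to $f=GF$ whenever $\operatorname{wt}G+\deg_{z_\alpha}F\le2M$. Writing $G_\alpha=\sum_l lz_\alpha^{l-1}\partial G/\partial P_l$, we have
$$
\partial_\alpha f=G\,\partial_\alpha F+\kappa G_\alpha F,\qquad f'=G\,\partial_\alpha F-G_\alpha F/\theta.
$$
The terms in $G_\alpha$ cancel in $\partial_\alpha f+\lambda f'$. Eqs. (9) and (12) thus give
$$
\frac1v\langle z_\alpha GF\rangle=\theta\Big\langle G\Big(\partial_\alpha F+2\kappa\sum_{\gamma\ne\alpha}\frac{F}{z_\alpha-z_\gamma}\Big)\Big\rangle=\theta\,\langle G\,T'_\alpha F\rangle,\tag{13}
$$
where $T'_\alpha$ is the Dunkl operator in $z$ with coupling $\kappa$. This is the recursion (9) for $\langle\cdot\rangle'$. The operator $T'_\alpha$ lowers the total degree and does not increase $\deg F$. Induction on the total degree therefore gives $\langle GF\rangle=\langle G\rangle\langle F\rangle'$ in the range of Eq. (11).

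To identify $\langle G\rangle$, let $j+\operatorname{wt}G\le2M$ and $h(s,t)=(s^j-t^j)/(s-t)$. We integrate by parts in each $x_i$, write
$$
\frac{x_i^j}{x_i-z_\alpha}=h(x_i,z_\alpha)-\frac{z_\alpha^j}{z_\alpha-x_i},
$$
and apply Eq. (12) to $f=z_\alpha^jG$. The result is
$$
\begin{aligned}
\frac1v\langle p_{j+1}(x)G\rangle=\Big\langle\Big[&jp_{j-1}(x)-\lambda jp_{j-1}(z)+\theta\sum_{i\ne i'}h(x_i,x_{i'})\\
&+2\lambda\sum_{i,\alpha}h(x_i,z_\alpha)\Big]G+\sum_l lP_{j+l-1}\frac{\partial G}{\partial P_l}\Big\rangle.
\end{aligned}\tag{14}
$$
Eq. (13) with $F=z_\alpha^j$, summed over $\alpha$, reads
$$
\frac\kappa v\langle p_{j+1}(z)G\rangle=\lambda\Big\langle\Big[jp_{j-1}(z)+\kappa\sum_{\alpha\ne\gamma}h(z_\alpha,z_\gamma)\Big]G\Big\rangle.\tag{15}
$$
We add the two equations and use $\lambda=\theta\kappa$. The three sums of $h$ combine into $\theta\sum_{a+b=j-1}P_aP_b$, less the diagonal terms $\theta jp_{j-1}(x)+\lambda\kappa jp_{j-1}(z)$. The sum of Eqs. (14) and (15) is then exactly Eq. (10). Hence $\langle G\rangle=\Gamma[G]$, which proves Eq. (11).

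It remains to establish the sum rule, which is a double-pole analogue of the Vandermonde cancellation used in [5,6]. Put $t_0=z_\alpha$, $t_i=x_i$ and $\Pi(s)=\prod_{a=0}^M(s-t_a)$. Since $\Delta(x)^2=\Delta(t)^2/\Pi'(t_0)^2$, we have
$$
\Delta(x)^2\Big(f'-2f\sum_i\frac1{t_0-t_i}\Big)=\Delta(t)^2\operatorname*{Res}_{s=t_0}\frac{f(s)}{\Pi(s)^2}.\tag{16}
$$
The factors $w$ and $\Delta(t)^2$ and the coefficients of $f$ are symmetric in $t_0,\dots,t_M$. Under the integral we may therefore replace the residue by its mean over the $M+1$ poles. This mean vanishes because $f/\Pi^2=O(s^{-2})$ at infinity, and Eq. (12) follows.

The range in Eq. (11) is optimal. For $f=z_\alpha^{2M+1}$ the residues sum to $1$, and the same computation gives $\langle z_\alpha^{2M+2}\rangle<\langle z_\alpha^{2M+2}\rangle'$.

We can now remove the flavors one at a time. Apply Eq. (11) to $\mu_{k-1}$, with $x=x^{(k)}$ and $z=z^{(k)}$. The parameters become $\theta=\beta_k/2$, $\kappa=\lambda_k$, $\theta v=v_k$ and $K=K_k$. Denote the corresponding functional by $\Gamma_k$, and put
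$$
P_j^{(k)}=p_j(x^{(k)})+\lambda_kp_j(z^{(k)}).
$$
For the bosons put $P_j^{(m+1)}=p_j(y)$, and let $\Gamma_{m+1}$ be the average under $\mu_m$.

At each step, the squared Vandermonde factors of the later flavors are absorbed into $F$, in the numerator and in the normalization. They have degree $2(M_l-1)$ in a variable of flavor $l$. If $F$ depends only on $z^{(r)}$ and $\deg F\le D+1$, the resulting degree at step $k\le r$ never exceeds $2M_k+1$. Thus
$$
\mathbb E_\mu F(z^{(r)})=\mathbb E_{\mu_r}F\qquad\text{if }\deg F\le D+1.\tag{17}
$$
The same iteration, now with a factor $G_k$ at each step, gives
$$
\mathbb E_\mu\prod_{k=1}^{m+1}G_k(P^{(k)})=\prod_{k=1}^{m+1}\Gamma_k[G_k]\qquad\text{if }\ \sum_k\operatorname{wt}G_k\le2\min_{k\le m}(M_k-M_{k+1})+3.\tag{18}
$$

To pass from moments to total variation we need a bound on high moments. Consider $L^2(w)$ in $L$ variables, and let $V_d$ be the space of polynomials with $\deg F\le d$. We claim that
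$$
\|q_aF\|^2\le4v\,(d+1+2\lambda L)\,\|F\|^2,\qquad F\in V_d.\tag{19}
$$

By scaling and symmetry we may take $v=1$ and $a=1$. Then $T_1^*=q_1-T_1$, and $T_1^*T_1=q_1T_1-T_1^2$ preserves $V_d$. We use the standard triangularity of the Cherednik operators (see [7]). The operator $q_1T_1$ sends a monomial $q^\eta$ to
$$
\big(\eta_1+\lambda\,\#\{b:\eta_b<\eta_1\}\big)\,q^\eta
$$
plus other monomials of the same total degree. Each of these has either a smaller value of $\sum_b\eta_b^2$, or the same value and a larger $\eta_1$. The operator $T_1^2$ lowers the total degree.

Hence the self-adjoint operator $T_1^*T_1$ is triangular on $V_d$, with eigenvalues at most $d+\lambda L$. The commutator $[T_1,T_1^*]=1+\lambda\sum_{b\neq1}Y_{1b}$ has norm at most $1+\lambda L$. So $\|T_1F\|^2$ and $\|T_1^*F\|^2$ are both at most $(d+1+2\lambda L)\|F\|^2$. Since $q_1=T_1+T_1^*$, Eq. (19) follows.

We apply Eq. (19) with parameters $\lambda_r$, $v_r$ and $L_r$. Given a set $S$ of indices, start from $\prod_{r<k\le m}\Delta(x^{(k)})$ and multiply $D/2$ times by each $z_\alpha$ with $\alpha\in S$. The degree in any variable stays at most $M_{r+1}-1+D/2=M_r$. With $d=M_r$, the constant in Eq. (19) is at most $2R_r^2$. Put $\varepsilon_\alpha=(\tau z_\alpha)^D/D!$, which is nonnegative because $D$ is even. Using $D!\ge(D/e)^D$ and $\sqrt2\,e^2<11$, we get
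$$
\mathbb E_{\mu_r}\prod_{\alpha\in S}\varepsilon_\alpha\le\Big(\frac{\sqrt2\,e\,\tau R_r}{D}\Big)^{D|S|}\le e^{-D|S|}.\tag{20}
$$

Let us now prove (A). For a measurable $f$ with $|f|\le1$, put $g(z)=\mathbb E_\xi f(z+\xi)$. Then $|g|\le1$, and the Fourier transform of $g$ is supported in $[-\tau,\tau]^{L_r}$. By Bernstein's inequality, each partial derivative of $g$ of total order $s$ is bounded by $\tau^s$.

Let $J_\alpha$ take the Taylor polynomial of degree $D-1$ in $z_\alpha$ at the origin, and put $\tilde g=\prod_\alpha J_\alpha g$. The integral form of the remainder, used in each variable of $S$, gives
$$
\Big|\prod_{\alpha\in S}(1-J_\alpha)g\Big|\le\prod_{\alpha\in S}\varepsilon_\alpha.
$$
Expanding $\prod_\alpha\big(1-(1-J_\alpha)\big)$, we obtain
$$
|g-\tilde g|\le B:=\prod_\alpha(1+\varepsilon_\alpha)-1.\tag{21}
$$
Both $\tilde g$ and the error bound $B$ are polynomials of degree at most $D$ in each variable. By Eq. (17), each has the same average under $\mu$ as under $\mu_r$. By Eq. (20), the average of $B$ is at most $\delta$. Therefore $|\mathbb E_\mu g-\mathbb E_{\mu_r}g|\le2\delta$, which is Eq. (7).

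For Eq. (8), give $s=\tau\xi_\alpha/2p$ the density proportional to $(\sin s/s)^{2p}$. This choice has the required Fourier support, and
$$
\mathbb P(|s|>3)\le 3^{1-2p}(\sin1)^{-2p}\le3\cdot6^{-p}.
$$
By Eq. (7) there is a coupling in which $z+\xi=z'+\xi'$ outside an event of probability $\delta$, where $\xi'$ is a copy of $\xi$ independent of $z'$. A union bound over the $2L_r$ noise variables gives Eq. (8).

We turn to (B), and take $r=m$. Then $D=2M_m$ and $1/\tau=O(\sqrt{M_m+N}/M_m)$. Under $\mu_m$, the variables $\Lambda=y'/\sqrt\lambda$ have the standard density proportional to $|\Delta(\Lambda)|^\beta e^{-\beta|\Lambda|^2/4}$, with $\beta=\beta_{m+1}$. We use three published facts about this ensemble, valid for every $\beta>0$:

1. The largest of the points $N^{1/6}(\Lambda_\alpha-2\sqrt N)$ converge jointly to those of $\mathrm{Airy}_\beta$ [4].
2. For $|u|<1$, the points $2\sqrt{N(1-u^2)}\,(\Lambda_\alpha-2u\sqrt N)$ converge to $\mathrm{Sine}_\beta$ [3].
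3. The number of points in an interval $I$ differs from its semicircle value by $O(\log(2+\sqrt N|I|))$ in mean square [15]. In particular its mean is $O(1+\sqrt N|I|)$.

At the edge, take $p=\lceil\log N\rceil$ in Eq. (8). With probability tending to one, every rescaled boson lies within $O(N^{1/6}\log N/\tau)=o(1)$ of its partner. The first fact then gives the first part of (B).

In the bulk, take $p=1$, and let $Y$, $Y'$ and $\eta$ be the rescaled versions of $y$, $y'$ and $\xi$. Each $\eta_\alpha$ tends to zero in probability, because $\sqrt N/\tau\to0$. By the third fact, $Y'$ has on average at most a constant number $C$ of points in any unit interval. The same is true of $Y'+\eta$. By Eq. (7), it is true of $Y+\eta$ with the constant $C+N\delta$, where $N\delta\to0$. Since eventually $\mathbb P(|\eta_\alpha|\le1)\ge1/2$, it is also true of $Y$, with the constant $6(C+N\delta)$.

For a compactly supported Lipschitz function $\phi$ it follows that
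$$
\mathbb E\sum_\alpha|\phi(Y_\alpha+\eta_\alpha)-\phi(Y_\alpha)|\le C_\phi\,\mathbb E\min(1,|\eta_1|)\to0,
$$
and likewise for $Y'$. By Eq. (7), $\sum_\alpha\phi(Y_\alpha)$ and $\sum_\alpha\phi(Y'_\alpha)$ therefore have the same limit in law. The second fact completes the proof of (B).

If $N=0$ and $m\ge2$, the same argument applies with $r=m-1$. It shows that flavor $m$ has $\mathrm{Sine}_{\beta_m}$ bulk statistics when $M_m\to\infty$ and $M_m/M_{m-1}\to0$.

Having treated the innermost species, we consider all the edges together. We use Eq. (18) and Soshnikov's method of high powers [16]. The numbers $K_k$ need not be integers, so we first compare $\Gamma$ at $K$ with $\Gamma$ at $\hat K=\lfloor K\rfloor\ge2$, which we denote by $\hat\Gamma$.

After substituting $P_0=K$ in Eq. (10), the only coefficients that depend on $K$ are positive multiples of
$$
K,\qquad K(\theta K+1-\theta),\qquad 2\theta K+(1-\theta)j.
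$$
For $j\le\hat K$ these are positive. On passing from $\hat K$ to $K$, each increases by a factor at most $(1+2/\hat K)^2$. The other coefficients are nonnegative, and each use of Eq. (10) lowers the weight by two. For a monomial $G$ of weight $W\le\hat K$ we conclude that
$$
0\le\hat\Gamma[G]\le\Gamma[G]\le(1+2/\hat K)^W\,\hat\Gamma[G].\tag{22}
$$

Let $\hat R_k=R_k(\hat K_k/K_k)^{1/2}$, the edge of the Gaussian ensemble defining $\hat\Gamma_k$. For $T>0$ and $j=\lfloor T\hat K_k^{2/3}\rfloor$, put
$$
Z_k(T)=\frac12\Big(\frac{P^{(k)}_j}{\hat R_k^{\,j}}+\frac{P^{(k)}_{j-1}}{\hat R_k^{\,j-1}}\Big).\tag{23}
$$
Gorin and Shkolnikov [17] proved the following for a Gaussian $\beta$-ensemble. The joint moments of these quantities, for finitely many values of $T$, converge to those of $\sum_ie^{Ta_i/2}$, where the $a_i$ form the $\mathrm{Airy}_\beta$ process.

A fixed moment of the $Z_k(T)$ involves monomials of weight $O(Q^{2/3})$, with nonnegative coefficients. Under the hypotheses of (C), Eqs. (18) and (22) hold up to weights of order $Q$. The joint moments of the $Z_k(T)$ under $\mu$ therefore converge to those of $\sum_ie^{Ta^{(k)}_i/2}$, for independent $\mathrm{Airy}_{\beta_k}$ processes $a^{(k)}$.

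By the positivity in Eq. (22), each of the two terms in Eq. (23) has bounded moments. In an ensemble with an integer number of particles we may also use $|u|^j\le1+u^{j'}$ for even $j'\ge j$. Combined with Eqs. (18) and (22), this shows that $P^{(k)}_j$ has norm $O(Q\hat R_k^{\,j})$ in every $L^s(\mu)$, $s<\infty$, whenever $j=O(Q^{2/3})$.

Next we return to the actual power sums. Since $1-\lambda_l=v_{l-1}/v_l$, the definition of $P^{(k)}$ inverts to
$$
p_j(x^{(k)})=P_j^{(k)}-\lambda\sum_{l=k+1}^{m+1}\frac{P^{(l)}_j}{v_{l-1}}.\tag{24}
$$
From Eq. (6), $R_k^2-R_{k+1}^2$ equals $4v_k(M_k-M_{k+1})$ for $k<m$, and $4v_mM_m$ for $k=m$. Thus $\hat R_l/\hat R_k\le1-c$ for $l>k$, with some $c>0$. For $j$ of order $Q^{2/3}$, the sum in Eq. (24) divided by $\hat R_k^{\,j}$ is $O(Q(1-c)^j)$ in every $L^s$. We may therefore replace $P^{(k)}$ in Eq. (23) by the power sums of species $k$.

Let $u_i$ be the positions of species $k$ divided by $\hat R_k$, and let $t=T\hat K_k^{2/3}$, so that $j=\lfloor t\rfloor$. Let $j_1$ and $j_2$ be the even exponents occurring in $Z_k(T/2)$ and $Z_k(2T)$. For large $t$ and all real $u$,
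$$
\Big|\tfrac12(u^j+u^{j-1})-\max(u,0)^t\Big|\le\frac Ct\,(u^{j_1}+u^{j_2}).\tag{25}
$$
Indeed, by the mean value theorem in the exponent, the left side is at most $2\big|\log|u|\big|\max(|u|^{t-2},|u|^t)$. One then uses $|\log s|\,s^{b}\le1/b$ for $0<s\le1$, and $\log s\le s^b/b$ for $s\ge1$.

Summed over the particles, the right side of Eq. (25) tends to zero in every $L^s$. Put $b^{(k)}_i=2\hat K_k^{2/3}\log u_i$ for $u_i>0$. We have shown that all joint moments of the sums $\sum_ie^{Tb_i^{(k)}/2}$ converge to their Airy values.

These moments are the Laplace transforms of the moment measures of the processes $b^{(k)}$. By the continuity theorem, the moment measures converge weakly after multiplication by $e^{b/2}$ in each variable. Let $\phi_k\ge0$ be bounded continuous functions vanishing on a left half-line. Then all moments of
$$
X=\sum_k\sum_i\phi_k(b_i^{(k)})
$$
converge to those of the corresponding sum over the Airy points.

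The limit is determined by its moments, for the following reason. By [4], the number of $\mathrm{Airy}_\beta$ points above $-\ell$ has the law of the number of explosions of
$$
d\rho=(t-\ell-\rho^2)\,dt+\frac{2}{\sqrt\beta}\,dB_t,
$$
started at $+\infty$ and restarted there after each explosion. After a restart at time $t_0\geq0$, the probability of a further explosion is
$$
\mathbb P(TW_\beta>t_0-\ell)\le\mathbb P(TW_\beta>-\ell)<1,
$$
where $TW_\beta$ is the top Airy point. The strict inequality follows from the left-tail asymptotics $\log\mathbb P(TW_\beta<-\ell)\sim-\beta\ell^3/24$ of [4]. The number of points above $-\ell$ thus has an exponential tail.

Hence $X$ converges in law for every choice of the $\phi_k$. This is joint convergence of the point processes, including their top points. Finally, the increasing maps $x\mapsto2\hat K_k^{2/3}\log(x/\hat R_k)$ and $x\mapsto2K_k^{2/3}(x/R_k-1)$ differ by $o(1)$ wherever either is bounded. This proves (C).

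In summary, the more populated fermionic flavors of the trapped $SU(m|n)$ ground state screen the other particles, with the explicit error bounds (7) and (8). Dilute bosons inherit the bulk statistics of a Gaussian ensemble with $\beta=2\lambda/(1+m\lambda)$. For distinct fillings, every species has its own Tracy–Widom edge, and these edges are asymptotically independent. Statements (A) and (B) allow equal populations among the screening flavors. We have not determined the edge law of flavors with equal fillings, nor the bulk statistics of the bosons when $N$ is comparable to $M_m$. The growth conditions in (B) are not claimed to be necessary.
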